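# Polynomial-Delay Enumeration of Constraint Solutions: No Dichotomy and No Effective Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For constraints over a Boolean domain, either all solutions can be listed with polynomial delay, or listing them is NP-hard. Whether this dichotomy of Creignou and Hébrard extends to larger domains, and which constraint languages then allow polynomial delay, has remained open.

We answer both questions negatively, assuming that the satisfiability of Boolean circuits requires time exponential in the number of inputs. First, the finite constraint languages contain a dense hierarchy of problems that can be listed in incremental polynomial time but not with polynomial delay. Second, it is undecidable whether a finite language allows polynomial delay, even if it is binary and known to allow incremental polynomial time. Both results rest on one numerical invariant, which compares the cost of searching for difficult solutions with the supply of easy ones.

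## 1. Introduction

### 1.1 Enumerating Solutions

Fix a finite set of relations over a finite domain, called a *template*. Deciding whether a conjunction of constraints from the template has a solution is in P or NP-complete, and the two cases can be told apart effectively [Bulatov 2017; Zhuk 2020]. When all solutions are wanted, the usual standard of efficiency is *polynomial delay* between consecutive outputs [Johnson et al. 1988].

Creignou and Hébrard [1997] classified the Boolean templates. Horn, dual Horn, bijunctive and affine templates allow polynomial delay. For all others, finding a non-constant solution is already NP-hard. Schnoor and Schnoor [2007] found new algorithms for larger domains and took a first step towards a dichotomy there. We address the general classification problem.

### 1.2 Paying for a Search with Solutions

An example shows what changes beyond two values. Given a connected graph on $n$ vertices, we want the labellings that are either proper 3-colourings or indicator vectors of independent sets. This is a constraint problem with one binary relation on five values.

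Ordinary backtracking fails, because testing whether a partial colouring extends is NP-hard. It would nevertheless be wrong to conclude that the enumeration is hard. We can list the independent sets first. If there are fewer than $2^{n/3}$ of them, no 3-colouring exists. Otherwise, trying all $3^n$ colourings takes time polynomial in what has already been printed.

Here we can even reach polynomial delay: after each independent set, list the 2-colourings of the remaining vertices. One might hope that such an improvement always exists, or at least that we can recognize when it does. We show that both hopes fail. Everything depends on the *rate* at which easy solutions pay for the search, and this rate cannot be computed.

### 1.3 Overview of the Results

Section 2 gives the definitions and our complexity assumption. Section 3 introduces *schemes*, their *ratio* and their templates. Section 4 shows that the ratio governs enumeration time. We deduce the failure of the dichotomy in Section 5 and our main result, undecidability, in Section 6. Earlier work is discussed in Section 7, and the proofs are collected in Appendix A.

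## 2. Constraint Enumeration Problems

### 2.1 Definition of the Problem

An *instance* of a template $\Gamma$ consists of variables and constraints $R(x_1,\dots,x_r)$, where $R$ is a relation of $\Gamma$. Arguments may be repeated. The problem $\mathrm{Enum}(\Gamma)$ is to output each solution exactly once and then stop. An instance is *connected* if the graph joining variables that share a constraint is connected.

Algorithms are deterministic, run on a random access machine, and have no space bound. A run with $N$ outputs has $N+1$ *events*: the outputs, followed by termination. We write $T(t)$ for the time of the $t$-th event, and put $T(0)=0$.

**Definition 1.** An algorithm has *polynomial delay* if all differences $T(t)-T(t-1)$ are bounded by one polynomial in the input size $n$. For a real $a\ge1$, it has *exponent* $a$ if $T(t)\le t^a\,\mathrm{poly}(n)$ for all events. The class $\mathrm{Inc}_a$ consists of the problems having an algorithm of exponent $a$.

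The union of these classes is *incremental polynomial time*. For a problem in this union, one can decide in polynomial time whether a given list of solutions is complete. We use two standard facts. For the first, see [Capelli and Strozecki 2019].

**Proposition 1.**

1. *A problem has a polynomial-delay algorithm iff it belongs to $\mathrm{Inc}_1$.*
2. *If the connected instances of $\Gamma$ with at least one constraint can be enumerated with exponent $a$, then $\mathrm{Enum}(\Gamma)\in\mathrm{Inc}_a$.*

### 2.2 Material on Circuits

If P = NP, every template allows polynomial delay, so some assumption is necessary. Below, $C$ is a Boolean circuit with $m$ inputs and size $|C|\ge m$.

**Definition 2.** Let $\sigma$ be the infimum of the $\delta>0$ for which circuit satisfiability can be decided in time $2^{\delta m}\,\mathrm{poly}(|C|)$. The polynomial may depend on $\delta$.

**Our assumption is $\sigma>0$.** It holds, for instance, if some polynomial-time function on $m$ bits takes time $2^{\Omega(m)}$ to invert.

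We do not assume the Exponential Time Hypothesis (ETH), whose refutation was recently announced; see [MIT Hardness Group et al. 2026]. Translating a circuit into 3-SAT introduces a variable for every gate. To our knowledge, subexponential algorithms for 3-SAT are not known to imply $\sigma=0$.

We also need a listing version of $\sigma$.

**Definition 3.** A pair $(\delta,a)$, with $\delta>0$ and $a\ge1$, is *feasible* if some algorithm lists the satisfying assignments of every circuit with
$$T(t)\le(2^{\delta m}+t)^a\,\mathrm{poly}(|C|).$$
We put $\lambda_a=\inf\{\delta:(\delta,a)\text{ is feasible}\}$.

**Proposition 2.** *The pair $(1/a,a)$ is feasible, and $\sigma/a\le\lambda_a\le1/a$. If $1\le a<b$, then $\lambda_b\le(a/b)\lambda_a$.*

Our main arguments work without knowing the values of these constants.

## 3. Definition of the Templates

### 3.1 Informal Description

A connected instance will have two kinds of solutions. *Filler* solutions are independent choices at the variables, and are trivial to list. *Working* solutions consist of some guessed bits and a verification by Horn clauses.

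A constraint can reduce the supply of fillers, but it can also identify guessed bits and thereby shorten the search. Schemes record these two effects.

### 3.2 Schemes and Diagrams

**Definition 4.** A *scheme* $S$ consists of finite nonempty sets $K$ of *colours* and $P$ of *ports*, an integer *default price* $\pi_0\ge1$, and finitely many *rules*. A rule $R$ of arity $r\ge1$ specifies:

- a colour for each of its $r$ positions;
- a set of *gluings* $(i,p)\sim(j,p')$, where $i,j$ are positions and $p,p'\in P$;
- an integer *price* $\pi_R$ with $1\le\pi_R\le\pi_0$.

**Definition 5.** A *diagram* $\Delta$ over $S$ is a finite nonempty set of coloured *cells*, with a set of *applications* $R(u_1,\dots,u_r)$. The cells $u_i$ need not be distinct, but must have the colours specified by $R$. The cell $u_1$ is the *head* of the application.

A *pin* is a pair $(u,p)$ of a cell and a port. Each gluing $(i,p)\sim(j,p')$ of an application identifies the pins $(u_i,p)$ and $(u_j,p')$. Let $g(\Delta)$ be the number of classes of the equivalence relation generated by these identifications.

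The *cost* of a cell is the least price of an application that it heads, or $\pi_0$ if it heads none. Let $c(\Delta)$ be the sum of the costs. The *ratio* of $S$ is
$$\rho(S)=\sup_\Delta\frac{g(\Delta)}{c(\Delta)}.$$

Clearly $0<\rho(S)\le|P|$.

**Example 1.** The scheme $S_0$ has one colour, ports *in* and *out*, and default price 3. Its only rule, $\mathrm{Next}(u,v)$, has price 1 and glues $(u,\textit{out})$ to $(v,\textit{in})$.

Consider a diagram with $n$ cells, of which $k$ are not heads. Every class contains an *in*-pin or the *out*-pin of a non-head. Hence $g\le n+k$, whereas $c=n+2k$. A directed cycle has $g=c=n$, so $\rho(S_0)=1$.

Schemes can be rescaled. For a positive rational $r=i/j$, the scheme $rS$ has $i$ copies of each port, with the gluings repeated in each copy, and all prices multiplied by $j$. Then $\rho(rS)=r\rho(S)$.

### 3.3 The Template of a Scheme

**Definition 6.** The domain of the template $\Gamma(S)$ is the disjoint union of the following four sets.

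| | Cell values | Wire values |
|---|---|---|
| Working | pairs $(\kappa,f)$ with $\kappa\in K$ and $f:P\to\{0,1\}$ | $0,1$ |
| Filler | symbols $e_i$ with $0\le i<2^{\pi_0}$ | $*$ |

Each relation is a union of tuples of working values and tuples of filler values. In the next table, arguments named $u$ take cell values and arguments named $z$ take wire values. The indices range over all $\kappa\in K$, $p\in P$ and $\epsilon\in\{0,1\}$.

| Relation | Working tuples | Filler tuples |
|---|---|---|
| $R(u_1,\dots,u_r)$, for each rule $R$ | colours as specified, and $f_i(p)=f_j(p')$ for each gluing | $u_1=e_i$ with $i<2^{\pi_R}$ |
| $\mathrm{Link}_\kappa(u,z)$ | $u$ has colour $\kappa$ | all |
| $\mathrm{Read}_{p,\epsilon}(u,z)$ | if $f(p)=\epsilon$ then $z=1$ | all |
| $\mathrm{And}(z_1,z_2,z_3)$ | $z_1\wedge z_2\to z_3$ | all |
| $\mathrm{Nand}(z_1,z_2)$ | $\neg(z_1\wedge z_2)$ | all |

The template $\Gamma(S)$ is computable from $S$.

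**Example 1 (Ctd.).** The template $\Gamma(S_0)$ has 15 values. A cycle of $n$ Next constraints has $2^n$ filler solutions, because each variable may take $e_0$ or $e_1$. It also has $2^n$ working solutions, because each class of pins carries one bit.

## 4. Relations between Ratio and Enumeration Time

### 4.1 Positive Results

An instance with $2^c$ filler solutions has at most $\rho(S)\,c$ bits to guess. Printing the fillers first therefore gives the following.

**Proposition 3.** *If $(\delta,a)$ is feasible and $\delta\rho(S)\le1$, then $\mathrm{Enum}(\Gamma(S))\in\mathrm{Inc}_a$. In particular, this holds when $\lambda_a\rho(S)<1$, and also when $a=\max(1,\rho(S))$.*

Thus all our templates can be enumerated in incremental polynomial time, with no assumption.

### 4.2 Negative Results

In the other direction, copies of one diagram can supply the inputs of an arbitrary circuit. An enumeration algorithm then has only a limited stock of fillers to print before it must produce satisfying assignments.

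**Proposition 4.** *If $\mathrm{Enum}(\Gamma(S))\in\mathrm{Inc}_a$, then $\lambda_a\rho(S)\le1$.*

When $\lambda_a>0$, membership in $\mathrm{Inc}_a$ therefore has a threshold at ratio $1/\lambda_a$. This threshold is the same for all schemes.

## 5. Intermediate Templates

Rescaling $S_0$ places its ratio between any two thresholds.

**Proposition 5.** *Assume $\sigma>0$. For all reals $1\le a<b$, some finite template has its enumeration problem in $\mathrm{Inc}_b\setminus\mathrm{Inc}_a$.*

For $a=1$, such a template falls on neither side of the Creignou–Hébrard dichotomy. It has no polynomial-delay algorithm, yet an additional solution can always be found, or shown not to exist, in polynomial time.

Under a stronger assumption, four values suffice.

**Example 2.** The template $\Gamma_4$ has domain $\{0,1,2,3\}$. Its *left* positions, written $x$, range over $\{0,1\}$. Its *right* positions $y$ range over $\{0,2\}$, and its *wire* positions $z$ range over $\{0,3\}$. Reading nonzero values as true, its relations are
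$$x\to x',\quad y\to y',\quad z\to(x\wedge y),\quad (x\wedge y\wedge l)\to z,\quad (z_1\wedge z_2)\to z_3,\quad\neg(z_1\wedge z_2).$$
The fourth expression stands for four relations, with $l$ one of $x',\neg x',y',\neg y'$.

**Proposition 6.** *The problem $\mathrm{Enum}(\Gamma_4)$ belongs to $\mathrm{Inc}_2$, but not to $\mathrm{Inc}_a$ for $1\le a<2\sigma$. In particular, it has no polynomial-delay algorithm if $\sigma>1/2$.*

## 6. Undecidability Results

### 6.1 Tests on Permutations

We now choose schemes whose best diagrams are hard to find. Let $\Sigma$ be an alphabet of $2d\ge2$ letters, partitioned into pairs $\{s,\bar s\}$. An *action* on a finite nonempty set $X$ assigns mutually inverse permutations of $X$ to the two letters of each pair. We write $x\cdot w$ for the point reached from $x$ by applying the letters of $w$ in order.

**Definition 7.** A *test* $\mathcal T$ consists of such an alphabet, a finite prefix-closed set of words $W\supseteq\Sigma$, an integer $q\ge1$, and a function $\ell:2^W\to\{0,\dots,q\}$. In an action, let $\mathrm{Fix}(x)=\{w\in W:x\cdot w=x\}$. The *loss* of $\mathcal T$ is
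$$L(\mathcal T)=\inf\ \frac1{|X|}\sum_{x\in X}\ell(\mathrm{Fix}(x)),$$
where the infimum ranges over all actions on finite nonempty sets.

The following is the only deep result that we import.

**Proposition 7** [Bowen et al. 2024a; 2024b]**.** *No algorithm, given a test $\mathcal T$ and a rational $\varepsilon>0$, computes $L(\mathcal T)$ to within $\varepsilon$.*

The original formulation is that approximating the *sofic value* of a *subgroup test* is as hard as the halting problem. A subgroup test draws one of finitely many challenges from a rational distribution. Each challenge accepts or rejects according to which of finitely many words fix a uniformly random point. The sofic value is the supremum of the acceptance probability over finite actions.

To obtain our formulation, let $W$ contain all these words and let $q$ be a common denominator of the probabilities. Let $\ell(F)/q$ be the probability of rejection at a point with $\mathrm{Fix}(x)=F$. The sofic value is then $1-L(\mathcal T)/q$.

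### 6.2 From Tests to Schemes

Constraints cannot require an instance to describe permutations. Prices can, however, make every departure from this form unprofitable. Missing applications increase $c$, while conflicting applications merge pins and decrease $g$.

**Proposition 8.** *From a test $\mathcal T$ one can compute a scheme $S_{\mathcal T}$ such that*
$$\rho(S_{\mathcal T})=\frac{d}{A+L(\mathcal T)},\qquad\text{where }A=6dq|W|.$$

### 6.3 The Classification Problem

A classification algorithm would let us locate the threshold by rescaling a scheme. Doing this for both $S_0$ and $S_{\mathcal T}$ cancels the unknown constant $\lambda_a$ and reveals the loss.

**Proposition 9.** *Assume $\sigma>0$. It is undecidable, given a finite template $\Gamma$, whether $\mathrm{Enum}(\Gamma)$ has a polynomial-delay algorithm. The same holds for membership in $\mathrm{Inc}_a$, for every fixed $a\ge1$. Both statements remain true for templates that have only binary relations and are promised to allow incremental polynomial time.*

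*If $\sigma=1$, the templates allowing polynomial delay are not even recursively enumerable.*

For polynomial delay, the undecidability proof uses only $\lambda_1>0$. If $\lambda_1=0$, Proposition 3 gives polynomial delay for every $\Gamma(S)$. On this family of templates, undecidability is therefore *equivalent* to $\lambda_1>0$.

## 7. Concluding Remarks

### 7.1 Related Works

The backtracking algorithm of Creignou and Hébrard [1997] was extended to larger domains by Cohen [2004]. Schnoor and Schnoor [2007] showed that it does not account for all templates allowing polynomial delay. Bulatov et al. [2012] restricted the shape of the instances instead of the template. They showed that a classification in that setting would subsume the classification of the decision problems. Our obstruction concerns one fixed template, and it is undecidability rather than a reduction from another classification problem.

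Buying time with easy solutions is an existing idea. Bulatov et al. [2012] add isolated variables for this purpose. Capelli and Strozecki [2019] use padded satisfiability problems to separate the levels of incremental polynomial time under ETH. Proposition 5 realizes their hierarchy with fixed finite templates, under an assumption on circuits. The queue argument of Proposition 1 is also in their paper.

The simulation of circuits by pairs of Horn variables is standard, as is the use of a proper colouring to certify that nearby points differ. Proposition 7 comes from the refutation of the Aldous–Lyons conjecture, which builds on MIP\* = RE [Ji et al. 2020]. Our contribution is the ratio, its threshold behaviour, and its exact relation to the loss of a test.

### 7.2 Conclusion

If circuit satisfiability requires exponential time, polynomial-delay enumeration over finite domains has neither a dichotomy of the Boolean kind nor a decidable criterion. Our results do not decide these questions for three-element templates or for graph templates. They also do not rule out a dichotomy between incremental polynomial time and NP-hardness, since all our templates lie on the easy side of that division.

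## References

- Bowen, L., Chapman, M., Lubotzky, A., and Vidick, T. 2024a. The Aldous–Lyons conjecture I: Subgroup tests. arXiv:2408.00110.
- Bowen, L., Chapman, M., and Vidick, T. 2024b. The Aldous–Lyons conjecture II: Undecidability. arXiv:2501.00173.
- Bulatov, A. 2017. A dichotomy theorem for nonuniform CSPs. In *Proc. FOCS*.
- Bulatov, A., Dalmau, V., Grohe, M., and Marx, D. 2012. Enumerating homomorphisms. *J. Comput. Syst. Sci.* 78. arXiv:0902.1256.
- Capelli, F. and Strozecki, Y. 2019. Incremental delay enumeration: Space and time. *Discrete Appl. Math.* 268. Preliminary version: arXiv:1703.01928.
- Cohen, D. 2004. Tractable decision for a constraint language implies tractable search. *Constraints* 9.
- Creignou, N. and Hébrard, J.-J. 1997. On generating all solutions of generalized satisfiability problems. *RAIRO Theor. Inform. Appl.* 31.
- Ji, Z., Natarajan, A., Vidick, T., Wright, J., and Yuen, H. 2020. MIP\* = RE. arXiv:2001.04383.
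- Johnson, D., Yannakakis, M., and Papadimitriou, C. 1988. On generating all maximal independent sets. *Inf. Process. Lett.* 27.
- MIT Hardness Group, Brunner, J., Demaine, E., Frei, F., Gomez, T., Hecher, M., Li, J., and Lynch, J. 2026. ETH is dead, long live SH. arXiv:2611.02650.
- Schnoor, H. and Schnoor, I. 2007. Enumerating all solutions for constraint satisfaction problems. In *Proc. STACS*.
- Zhuk, D. 2020. A proof of the CSP dichotomy conjecture. *J. ACM* 67.

## Appendix A. Proofs of the Propositions

**Proposition 1.** *Polynomial delay coincides with exponent 1, and it suffices to treat connected instances.*

*Proof.* (1) Polynomial delay implies exponent 1. Conversely, suppose $T(t)\le t\,p(n)$. Simulate the algorithm in rounds of $p(n)$ steps, putting its events in a queue. After each round, perform the first queued event. At least $t$ events have been generated after round $t$, so the queue is nonempty at every round up to termination.

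(2) The solution set is the product of the solution sets of the components. An unconstrained variable is a trivial component. Obtain the first event of each component in polynomial time, and stop if some component has no solution. Otherwise list the product lexicographically, advancing each component's algorithm only when needed and storing its outputs. The first $t$ events require at most $t$ events from each component. They therefore take time $t^a\,\mathrm{poly}(n)$. ∎

**Proposition 2.** *The pair $(1/a,a)$ is feasible, $\sigma/a\le\lambda_a\le1/a$, and $\lambda_b\le(a/b)\lambda_a$ for $a<b$.*

*Proof.* Exhaustive search takes time $(2^{m/a})^a\,\mathrm{poly}(|C|)$, so $(1/a,a)$ is feasible.

Let $(\delta,a)$ be feasible. The first event decides satisfiability in time $2^{a\delta m}\,\mathrm{poly}(|C|)$, so $\sigma\le a\delta$. Moreover,
$$(2^{\delta m}+t)^a\le2^a\max(2^{a\delta m},t^a)\le2^a\big(2^{(a/b)\delta m}+t\big)^b.$$
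Hence $((a/b)\delta,b)$ is feasible. Take the infimum over $\delta$. ∎

**Proposition 3.** *If $(\delta,a)$ is feasible and $\delta\rho(S)\le1$, then $\mathrm{Enum}(\Gamma(S))\in\mathrm{Inc}_a$.*

*Proof.* By Proposition 1, consider a connected instance with at least one constraint. If a variable occurs at both a cell position and a wire position, there is no solution and we stop. Otherwise the variables split into cells and wires. No tuple mixes working and filler values, so by connectivity no solution mixes them.

*Filler solutions.* Define the costs of the cells from the rule constraints, as in Definition 5, and let $c$ be their sum. In a filler solution all wires take the value $*$. Each cell $u$ independently takes any $e_i$ with $i<2^{\mathrm{cost}(u)}$. We first output these $2^c$ solutions, with polynomial delay.

*Working solutions.* If the constraints prescribe two colours for one cell, there are none and we stop. Otherwise the cells and rule constraints form a diagram, after any remaining cells are coloured arbitrarily. Its number $g$ of classes does not depend on this completion, and $g\le\rho(S)c$. If there are no cells, put $g=c=0$.

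A working solution consists of exactly three items:

- a colour for each cell whose colour is not prescribed;
- a vector $\beta\in\{0,1\}^g$, assigning one bit to each class;
- a model of the Horn formula $\Phi_\beta$ on the wires that is given by the Read, And and Nand constraints.

Horn satisfiability is decidable in polynomial time. We can therefore construct in polynomial time a circuit that accepts $\beta$ iff $\Phi_\beta$ is satisfiable. List its satisfying assignments with the algorithm for $(\delta,a)$. If $g=0$, just test the single formula.

For each listed $\beta$, output all associated working solutions by backtracking. This has polynomial delay, because extendability of a partial assignment is again a Horn satisfiability test. Each listed $\beta$ yields at least one solution.

*Running time.* Consider event $t=2^c+j$, with $j\ge1$. It needs at most $j$ events of the circuit algorithm. Its time is therefore at most
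$$\big(2^c+j+(2^{\delta g}+j)^a\big)\,\mathrm{poly}(n).$$
Since $\delta g\le\delta\rho(S)c\le c$, this is at most $t^a\,\mathrm{poly}(n)$.

The two special cases follow from the definition of $\lambda_a$ and the feasibility of $(1/a,a)$. ∎

**Proposition 4.** *If $\mathrm{Enum}(\Gamma(S))\in\mathrm{Inc}_a$, then $\lambda_a\rho(S)\le1$.*

*Proof.* Fix a diagram $\Delta$, and write $g=g(\Delta)$ and $c=c(\Delta)$. We show that $(c/g,a)$ is feasible.

Let $C$ be a circuit with $m\ge1$ inputs, and put $k=\lceil m/g\rceil$. Add fewer than $g$ inputs, required to be 0, so that there are exactly $kg$ inputs. We may assume that all gates are binary NAND gates.

Take $k$ disjoint copies of $\Delta$, with cells as variables and applications as constraints. Match their $kg$ classes with the inputs. For every input or gate $v$, create two wires $v^0,v^1$, and add the following constraints:

- $\mathrm{Read}_{p,0}(u,v^0)$ and $\mathrm{Read}_{p,1}(u,v^1)$ for each input $v$, where $(u,p)$ is a pin of its class;
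- $\mathrm{And}(v_1^1,v_2^1,v^0)$, $\mathrm{And}(v_1^0,v_1^0,v^1)$ and $\mathrm{And}(v_2^0,v_2^0,v^1)$ for each gate $v=\neg(v_1\wedge v_2)$;
- $\mathrm{Nand}(v^0,v^1)$ for every $v$, and $\mathrm{Nand}(o^0,o^0)$ for the output $o$;
- $\mathrm{Link}_\kappa(u,z)$ for every cell $u$ and wire $z$, where $\kappa$ is the colour of $u$.

The instance is connected and has size polynomial in $|C|$. It has exactly $2^{kc}$ filler solutions.

In a working solution the colours are fixed, and the bits of the classes form an input $\beta$. By induction along the circuit, if $v$ evaluates to $\epsilon$ on $\beta$, then $v^\epsilon=1$. The Nand constraint forces $v^{1-\epsilon}=0$. This unique assignment of the wires satisfies all constraints iff $C$ accepts $\beta$. Working solutions thus correspond bijectively to satisfying assignments.

Run the algorithm of exponent $a$ and discard the fillers. The $t$-th remaining event is among its first $2^{kc}+t$ events. Since $2^{kc}\le2^c\,2^{(c/g)m}$ and $c$ is a constant, $(c/g,a)$ is feasible.

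Hence $\lambda_a\,g/c\le1$. Take the supremum over $\Delta$. ∎

**Proposition 5.** *If $\sigma>0$ and $1\le a<b$, some template lies in $\mathrm{Inc}_b\setminus\mathrm{Inc}_a$.*

*Proof.* Proposition 2 gives $0<\lambda_b<\lambda_a$. Choose a rational $r$ with $1/\lambda_a<r<1/\lambda_b$. The scheme $rS_0$ has ratio $r$. Its template is in $\mathrm{Inc}_b$ by Proposition 3, and is not in $\mathrm{Inc}_a$ by Proposition 4. ∎

**Proposition 6.** *The problem $\mathrm{Enum}(\Gamma_4)$ is in $\mathrm{Inc}_2$, but not in $\mathrm{Inc}_a$ for $a<2\sigma$.*

*Proof (upper bound).* By Proposition 1, assume that every variable is constrained. A variable occurring at positions of two kinds must be 0, and we substitute this value. Let $\mathcal L$ be the set of assignments to the left variables that satisfy the implications $x\to x'$. Define $\mathcal R$ likewise. Both sets contain the zero assignment and can be listed with polynomial delay.

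For $\alpha\in\mathcal L$ and $\beta\in\mathcal R$, both $(\alpha,0,0)$ and $(0,\beta,0)$ are solutions. Output these $N_0=|\mathcal L|+|\mathcal R|-1$ solutions first.

Then go through the at most $N_0^2$ pairs $(\alpha,\beta)$. Each leaves a Horn formula on the wires. List its models, skipping the solutions already output. Every event $t>N_0$ occurs within time $(N_0^2+t)\,\mathrm{poly}(n)$, which is at most $t^2\,\mathrm{poly}(n)$. ∎

*Proof (lower bound).* Given a circuit with an even number $m$ of inputs, represent half of them by left variables $x_i$ and half by right variables $y_i$. Add variables $x_0,y_0$ and all implications $x_i\to x_0$ and $y_i\to y_0$.

Use the wires and the And and Nand constraints from the proof of Proposition 4. For an input $v$, add $(x_0\wedge y_0\wedge l)\to v^\epsilon$, where the literal $l$ says that $v$ has value $\epsilon$. Finally, add $z\to(x_0\wedge y_0)$ for every wire $z$.

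Exactly $2^{m/2+1}+1$ solutions have $x_0$ or $y_0$ false. The other solutions correspond to the satisfying assignments. The first $2^{m/2+1}+2$ events therefore decide satisfiability. An algorithm of exponent $a$ gives $\sigma\le a/2$. ∎

**Proposition 8.** *There is a computable scheme $S_{\mathcal T}$ of ratio $d/(A+L(\mathcal T))$, where $A=6dq|W|$.*

*Construction.* The ports are the letters of $\Sigma$. There are $2|W|+1$ colours, and the default price is $3(A+q)$. Write $\Lambda$ for the empty word.

For each map $\chi:W\to K$, let $F_\chi=\{w\in W:\chi(w)=\chi(\Lambda)\}$. The rule $R_\chi$ has arguments $(u_w)_{w\in W}$, with head $u_\Lambda$, and requires $u_w$ to have colour $\chi(w)$. Its price is $A+\ell(F_\chi)$. Its gluings are
$$(u_w,s)\sim(u_{ws},\bar s)\quad\text{for }s\in\Sigma\text{ and }ws\in W,\tag{1}$$
$$(u_w,s)\sim(u_\Lambda,s)\quad\text{for }s\in\Sigma\text{ and }w\in F_\chi.\tag{2}$$
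Put $M=A+L(\mathcal T)$, so that $A\le M\le A+q$.

*Proof ($\rho\ge d/M$).* Take an action on $n$ points, and use the points as cells. Join $x$ to $x\cdot w$ whenever $w\in W$ and these two points differ. This graph has degree at most $2|W|$, so it has a proper colouring with our colours.

For each $x$, let $\chi(w)$ be the colour of $x\cdot w$, and apply $R_\chi$ to $(x\cdot w)_{w\in W}$. Then $F_\chi=\mathrm{Fix}(x)$, so the gluings (2) are trivial. The classes are exactly the pairs $\{(x,s),(x\cdot s,\bar s)\}$. Hence
$$g=dn,\qquad c=An+\sum_x\ell(\mathrm{Fix}(x)).$$
Taking the supremum over actions proves the inequality. ∎

*Proof ($\rho\le d/M$).* Take any diagram with $n$ cells, of which $k$ are not heads. Call a class *regular* if it has the form $\{(x,s),(y,\bar s)\}$. Let $h$ be the number of pins in irregular classes, and let $h_0$ be the number of those lying in classes of size at most two.

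*Bounding $g$.* If $x$ is a head, then (1) glues each pin $(x,s)$ to a pin with letter $\bar s$. Its class is therefore regular or has size at least three. Consequently $h_0\le2dk$, and
$$g\le\frac{2dn-h}{2}+h_0+\frac{h-h_0}{3}\le dn-\frac h6+\frac{4dk}{3}.\tag{3}$$

*Extracting an action.* For each regular class $\{(x,s),(y,\bar s)\}$, put $x\cdot s=y$ and $y\cdot\bar s=x$. For each pair of letters, this defines mutually inverse partial injections on the cells. Extend them to mutually inverse permutations.

Call a cell *clean* if all its pins lie in regular classes. Call $x$ *safe* if $x\cdot w$ is clean for every $w\in W$. At most $h$ cells are not clean. Since every word acts as a permutation, at most $|W|h$ cells are unsafe.

Suppose that a safe cell $x$ heads an application $R_\chi((u_w)_{w\in W})$. We claim that $u_w=x\cdot w$ for all $w\in W$. This holds for $\Lambda$. If it holds for $w$, then $u_w$ is clean. For $ws\in W$, gluing (1) shows that the regular class of $(u_w,s)$ is $\{(u_w,s),(u_{ws},\bar s)\}$. Thus $u_{ws}=u_w\cdot s$, and the claim follows by induction.

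Next, $F_\chi=\mathrm{Fix}(x)$. If $x\cdot w=x$, then $u_w$ and $u_\Lambda$ are the same cell and have the same colour. Conversely, if $w\in F_\chi$, then (2) puts $(u_w,s)$ in the class of $(x,s)$. A regular class contains only one pin with letter $s$, so $u_w=x$.

*Bounding $c$.* Write $\ell_x=\ell(\mathrm{Fix}(x))$. There are three cases:

- a safe head has cost exactly $A+\ell_x$;
- an unsafe head has cost at least $A\ge A+\ell_x-q$;
- a non-head has cost $3(A+q)\ge A+\ell_x+2M$.

By the definition of the loss, $\sum_x(A+\ell_x)\ge nM$. Also $q|W|=A/(6d)\le M/(6d)$. Therefore
$$c\ \ge\ nM-q|W|h+2Mk\ \ge\ \frac Md\Big(dn-\frac h6+2dk\Big)\ \ge\ \frac Md\,g,$$
where the last step uses (3). ∎

**Proposition 9.** *If $\sigma>0$, membership in $\mathrm{Inc}_a$ is undecidable, even for binary templates allowing incremental polynomial time. If $\sigma=1$, membership in $\mathrm{Inc}_1$ is not recursively enumerable.*

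*Proof.* By Proposition 2, $\lambda_a>0$. Suppose that an algorithm decides membership in $\mathrm{Inc}_a$ for the templates $\Gamma(S)$. All of these allow incremental polynomial time, by Proposition 3. Put
$$\tau(S)=\frac1{\lambda_a\rho(S)}\in(0,\infty).$$

By Propositions 3 and 4, the algorithm accepts $\Gamma(rS)$ when $r<\tau(S)$ and rejects it when $r>\tau(S)$. Thus acceptance implies $r\le\tau(S)$, and rejection implies $r\ge\tau(S)$. Double $r$ until a rejection occurs, and then bisect. This computes $\tau(S)$ to any requested precision, uniformly in $S$.

Since $\rho(S_0)=1$, Proposition 8 gives
$$L(\mathcal T)=d\,\frac{\tau(S_{\mathcal T})}{\tau(S_0)}-A.$$
The denominator is positive, so we can approximate $L(\mathcal T)$ to any precision. This contradicts Proposition 7. By Proposition 1, the case $a=1$ is polynomial delay.

*Binary relations.* We use the standard hidden-variable encoding. Given $\Gamma$, let $\Gamma'$ have the original values and a new value $(R,\mathbf t)$ for every tuple $\mathbf t$ of every relation $R$. Its relations are
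$$P_{R,i}=\{((R,\mathbf t),t_i):\mathbf t\in R\}.$$
By Proposition 1, it suffices to compare instances without unconstrained variables.

An instance of $\Gamma$ becomes an instance of $\Gamma'$ by adding one tuple variable per constraint. Conversely, an instance of $\Gamma'$ has no solution if some variable is used both as a value and as a tuple, or as a tuple of two different relations. Otherwise, for each coordinate of each tuple variable, identify all value variables attached to that coordinate, or create one if there is none. Then replace the tuple variable by its constraint.

Both translations give polynomial-time computable bijections between solutions. Hence $\Gamma$ and $\Gamma'$ belong to the same classes $\mathrm{Inc}_a$.

*Recursive enumerability.* If $\sigma=1$, then $\lambda_1=1$ and $(1,1)$ is feasible. So $\Gamma(rS)$ allows polynomial delay iff $\rho(S)\le1/r$. An enumeration of the templates allowing polynomial delay would give upper bounds converging to $\rho(S)$. Enumerating diagrams gives lower bounds converging to $\rho(S)$. We could therefore approximate every ratio, contrary to Propositions 7 and 8. ∎
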